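\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainproblem}{Problem}
\renewcommand{\themainproblem}{\Roman{mainproblem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{$S$-equivalence versus coarse shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marde\v si\'c's $S$-equivalence of compacta (1978) and the $S^*$-equivalence of Marde\v si\'c and Ugle\v si\'c (2005), which is the same as equality of coarse shapes, differ only in the order of quantifiers in their definitions.
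We solve the problem of whether they coincide: they do not.
One $S$-class can contain uncountably many coarse shapes of countable compacta, of curves, or of two-dimensional Peano continua.

We also show that the finite approximations $S_n$ and $S_n^+$ to $S$-equivalence, introduced by Ugle\v si\'c and \v Cervar, are all distinct, and that one coarse shape can contain continuum many shapes of Peano continua.
\end{abstract}

\maketitle

\section{Introduction}

Two compacta have the same shape if inverse sequences of polyhedra representing them can be joined by an infinite homotopy commutative zigzag, or ``ladder''.
The fibres of a shape fibration over a continuum need not have the same shape \cite{KM}.
Marde\v si\'c \cite{Ma} proved that they can nevertheless be joined by ladders of every finite length, with some control over the positions of the rungs, and called this relation {\it $S$-equivalence}.

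In his definition the positions of the rungs may depend on the length of the ladder.
If they have to be chosen once for all lengths, one gets the {\it $S^*$-equivalence} of Marde\v si\'c and Ugle\v si\'c \cite{MU}.
This relation gave rise to coarse shape theory: two compacta are $S^*$-equivalent if and only if they have the same coarse shape \cite{KU}.
If instead the length is fixed, one gets the $S_n$- and $S_n^+$-equivalences of Ugle\v si\'c and \v Cervar \cite{UC}, \cite{CU}.
(The definitions are recalled in \S\ref{ladders}; see \cite{U} for a survey.)
Thus we have implications
\[\text{shape}\Rightarrow S^*\Rightarrow S\Rightarrow\dots\Rightarrow S_2\Rightarrow S_1^+\Rightarrow S_1\Rightarrow S_0^+\Rightarrow S_0,\tag{$*$}\]
and two problems, going back to \cite{MU} and \cite{UC} respectively.

\begin{mainproblem}\label{prI}
Do $S$-equivalent compacta have the same coarse shape?
\end{mainproblem}

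\begin{mainproblem}\label{prII}
Does the sequence of the $S_n$-equivalences stabilize?
\end{mainproblem}

The first implication in $(*)$ is known to be strict \cite{KM}, \cite{MU}, and so are the last three \cite{UC}, \cite{CU}.
To our knowledge, this was not known for any of the others.

\subsection{On Problem I}
The answer is negative, already for the ordinals $\omega^\omega+1$ and $\omega^{\omega+1}+1$ with the order topology.
It remains negative for connected and for locally connected spaces (see Corollary \ref{countable}, Example \ref{many} and Theorems \ref{peano} and \ref{curves}).

\begin{maintheorem}\label{thA}
Each of the following classes contains uncountably many mutually $S$-equivalent spaces, no two of which have the same coarse shape:

(1) countable compacta;

(2) curves, that is, one-dimensional continua;

(3) two-dimensional Peano continua.

\noindent In the class (3) there are continuum many such spaces.
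\end{maintheorem}

There are no such examples among plane continua or Peano curves (Remark \ref{sharp}).

In the definitions of $S$ and $S^*$ the maps of a ladder are chosen only after all of its indices.
Our main observation is that this delay gives no advantage when each rung has only finitely many candidates.
For zero-dimensional compacta the ladders then reduce to the back-and-forth games of model theory \cite{Eh}, \cite{AK}.
The facts about these games that we need (Lemmas \ref{derived} and \ref{ordinals}) are of a well-known kind, compare \cite[Chapter 15]{AK} and \cite{HM}; we include their short proofs.

To pass to continua we encode a countable structure by finite homotopy invariants of the approximating polyhedra.
For Peano continua the cohomology ring mod $2$ suffices.
For curves we use homomorphisms of free groups to the non-abelian group of order $21$.
This is akin to the coding of graphs by projective profinite groups in \cite{CDM}, but the coding has to be carried out by discrete free groups and be functorial.

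\subsection{On Problem II}
The sequence does not stabilize, and in fact drops at every step.

\begin{maintheorem}\label{thB}
Every implication in $(*)$ is strict, even for two-dimensional Peano continua.
For zero-dimensional compacta the first implication is reversible and all the others are strict.
\end{maintheorem}

Apart from the strictness of the first implication, this is contained in Theorem \ref{zero}, Corollary \ref{countable}, Example \ref{steps} and Theorem \ref{peano}.
The remaining assertion is supplied by the following locally connected counterpart of the Keesling--Marde\v si\'c example, proved in \S\ref{shape}.

\begin{maintheorem}\label{thC}
There are continuum many two-dimensional Peano continua which have the same coarse shape and pairwise different shapes.
\end{maintheorem}

\section{Background}

\subsection{Ladders}\label{ladders}
All compacta are metrizable.
Let $X=\lim X_i$ and $Y=\lim Y_i$ be limits of inverse sequences of nonempty compact polyhedra.
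We denote all bonding maps and their compositions by $p$.

A {\it frame} is a finite or infinite sequence $m_1,n_1,m_2,n_2,\dots$ of positive integers with $m_{t+1}\ge n_t$ and $n_{t+1}\ge m_t$.
A {\it ladder} on the frame $m_1,n_1,\dots,m_k,n_k$ consists of maps, called {\it rungs},
\[h_t\colon X_{n_t}\to Y_{m_t}\ \ (t\text{ odd}),\qquad h_t\colon Y_{n_t}\to X_{m_t}\ \ (t\text{ even}),\qquad 1\le t\le k,\]
such that $h_t\,p\,h_{t+1}\simeq p$ for each $t<k$.
We express the last relation by saying that $h_{t+1}$ {\it continues} $h_t$.

It is convenient to read the alternating quantifiers of \cite{Ma} and \cite{MU} as a game.
Two players build a frame: in round $t$ the first player picks $m_t$ and then the second player picks $n_t$.
\begin{itemize}
\item $D_k(X,Y)$ means that the second player can ensure that the frame built in $k$ rounds carries a ladder.
\item $D_\infty(X,Y)$ means that in the infinite game he can ensure that every finite initial part of the frame carries a ladder.
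These ladders need not extend one another.
\end{itemize}
The compacta $X$ and $Y$ are {\it $S$-equivalent} if $D_k(X,Y)$ holds for all finite $k$, and {\it $S^*$-equivalent} if $D_\infty(X,Y)$ holds.
They are {\it $S_n$-equivalent} (resp.\ {\it $S_n^+$-equivalent}) if both $D_k(X,Y)$ and $D_k(Y,X)$ hold for $k=2n+1$ (resp.\ $k=2n+2$).
All these are equivalence relations, and they do not depend on the choice of the inverse sequences \cite{Ma}, \cite{MU}, \cite{UC}, \cite{CU}.

\subsection{Back-and-forth: zero-dimensional compacta}
In this subsection $A$ and $B$ are compacta of dimension at most zero, possibly empty.
A {\it partition} is a decomposition into $r\ge1$ disjoint clopen sets, some of which may be empty.
We write $|A|\in\{0,1,\dots,\infty\}$ for the number of points of $A$, and $A'$ for the set of its non-isolated points.

Let $A\succeq_0B$ mean that $A$ and $B$ are both empty or both nonempty.
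Let $A\succeq_{k+1}B$ mean that for every partition $B=B_1\sqcup\dots\sqcup B_r$ there is a partition $A=A_1\sqcup\dots\sqcup A_r$ with $B_s\succeq_kA_s$ for all $s$.

\begin{lemma}\label{basic}
(a) The relation $\succeq_k$ holds between homeomorphic spaces and is preserved by finite disjoint unions.

(b) If $A\succeq_{k+1}B$, then $B\succeq_kA$ and $A\succeq_kB$.

(c) $A\succeq_1B$ if and only if $|A|=|B|=0$ or $|A|\ge|B|\ge1$.
\end{lemma}

\begin{proof}
The first assertion of (b) is the case $r=1$ of the definition.
The second one and (a) follow by induction on $k$.
Part (c) holds since $A$ splits into $r\ge1$ nonempty clopen sets precisely when $r\le|A|$.
\end{proof}

Call $A$ {\it atomic} if its isolated points are dense in it.
Clopen subsets of atomic spaces are atomic.

\begin{lemma}\label{derived}
If $A$ and $B$ are atomic and $k\ge0$, then $A\succeq_{k+2}B$ if and only if $|A|=|B|$ and $A'\succeq_kB'$.
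\end{lemma}

\begin{proof}
We use induction on $k$.
Suppose that $A\succeq_{k+2}B$.
Then $|A|=|B|$ by Lemma \ref{basic}(b,c), and so $A'\succeq_0B'$.
If $k>0$, extend a given partition of $B'$ to a partition $(B_s)$ of $B$, and pick a partition $(A_s)$ of $A$ with $B_s\succeq_{k+1}A_s$.
By induction $B_s'\succeq_{k-1}A_s'$.
Thus $A'\succeq_kB'$.

For the converse we may assume that $A$ and $B$ are infinite.
Let $(B_s)$ be a partition of $B$, say with $B_1$ infinite.
If $k=0$, let the $A_s$ with $s>1$ and $B_s\ne\varnothing$ be distinct isolated points, let the other $A_s$ with $s>1$ be empty, and let $A_1$ be the rest of $A$.
Then $B_s\succeq_1A_s$ for all $s$.

If $k>0$, choose a partition $(C_s)$ of $A'$ with $B_s'\succeq_{k-1}C_s$ and extend it to a partition $(A_s)$ of $A$.
Then $A_s'=C_s$, so $A_s$ is finite if and only if $B_s$ is.
In particular, $A_1$ has infinitely many isolated points.
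By moving finitely many isolated points into or out of $A_1$ we achieve that $|A_s|=|B_s|$ for all $s$.
Now $B_s\succeq_{k+1}A_s$ by induction.
\end{proof}

\subsection{Back-and-forth: ordinals}
Call two ordinals {\it $k$-congruent} if they are equal, or if both are at least $\omega^k$ and they leave the same remainder on division by $\omega^k$.

\begin{lemma}\label{ordinals}
Let $L$ and $M=M_0+1+M_1+\dots+1+M_r$ be $(k+1)$-congruent ordinals.
Then $L=L_0+1+L_1+\dots+1+L_r$, where each $L_t$ is $k$-congruent to $M_t$.
\end{lemma}

\begin{proof}
We may assume that $L=\omega^{k+1}\lambda+\rho$ and $M=\omega^{k+1}\mu+\rho$, with $\lambda,\mu\ge1$ and $\rho<\omega^{k+1}$.
Let $s$ be the last index such that $M_s\ge\omega^{k+1}$, and write $M_s=\omega^{k+1}\nu+\sigma$ with $\sigma<\omega^{k+1}$.
Then $\rho=\sigma+1+M_{s+1}+\dots+1+M_r$ (or $\rho=\sigma$ if $s=r$).
Put $L_s=\omega^{k+1}\lambda+\sigma$, and $L_t=M_t$ for $t>s$.
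For $t<s$ let $L_t$ be the least ordinal $k$-congruent to $M_t$.
These last ordinals are less than $\omega^{k+1}$, so in the sum they are absorbed by $L_s$.
\end{proof}

\section{Ladders and finite invariants}

\subsection{Interchanging the quantifiers}
By a {\it structure} we mean a set, or a pair of sets, with some operations and distinguished subsets; a ring is an example.
Morphisms commute with the operations and send distinguished subsets into distinguished subsets.

\begin{lemma}\label{konig}
Let $\Phi$ be a contravariant functor to finite structures, defined on a full subcategory of the homotopy category that contains all $X_i$ and $Y_i$.
If $D_\infty(X,Y)$ holds, then $\colim\Phi(X_i)\cong\colim\Phi(Y_i)$.
\end{lemma}

\begin{proof}
Let the first player choose $m_t\ge t$.
We get an infinite frame whose indices tend to infinity and whose finite initial parts carry ladders.
The sequences $\big(\Phi(h_1),\dots,\Phi(h_k)\big)$ coming from all such ladders form an infinite tree with finite levels.
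By K\"onig's lemma it has an infinite branch.
The odd terms and the even terms of this branch induce mutually inverse morphisms between the two direct limits.
\end{proof}

\begin{theorem}\label{zero}
Let $A$ and $B$ be nonempty zero-dimensional compacta.

(a) $A$ and $B$ are $S^*$-equivalent if and only if they are homeomorphic.

(b) For each $k\ge0$, $D_{k+1}(A,B)$ holds if and only if $A\succeq_kB$.
\end{theorem}

\begin{proof}[Proof. (a)]
Write $A=\lim A_i$ and $B=\lim B_i$, where the terms are finite sets and the bonding maps are onto.
If $D_\infty(A,B)$ holds, Lemma \ref{konig} with $\Phi=H^0(-;\F_2)$ shows that the Boolean rings of clopen subsets of $A$ and $B$ are isomorphic.
So $A\cong B$ by Stone duality.
The converse is trivial.
\end{proof}

\begin{proof}[(b)]
Given $h\colon A_n\to B_m$ and $b\in B_m$, let $B(b)\subset B$ and $A(h,b)\subset A$ be the preimages of $b$.
Every $h$ is said to be {\it $0$-good}.
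For $k\ge1$ call $h$ {\it $k$-good} if $B(b)\succeq_{k-1}A(h,b)$ for all $b\in B_m$.
The same terminology and the following assertions also apply with $A$ and $B$ interchanged.
\begin{enumerate}
\item[(i)] If $h$ is $k$-good, then so is $ph$.
\item[(ii)] $A\succeq_kB$ if and only if for each $m$ there is a $k$-good map from some $A_n$ to $B_m$.
\item[(iii)] A map $h\colon A_n\to B_m$ is $(k+1)$-good if and only if for each $m'\ge n$ it is continued by a $k$-good map from some $B_{n'}$ to $A_{m'}$.
\end{enumerate}
Assertion (i) follows from Lemma \ref{basic}(a).
Assertion (ii) is trivial for $k=0$.
For $k\ge1$ it follows from Lemma \ref{basic}(a) and two facts: every partition of $B$ is refined by $\big(B(b)\big)_{b\in B_m}$ for some $m$, and every partition of $A$ indexed by $B_m$ has the form $\big(A(h,b)\big)$ for some $h$.
Both sides of (iii) force $h$ to be onto, and for $k=0$ they say nothing more.
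For $k\ge1$, (iii) is obtained by applying the argument for (ii) to each pair $B(b)$, $A(h,b)$.

Suppose that $A\succeq_kB$.
By (ii) and (iii), in round $t\le k+1$ the second player can choose $n_t$ together with a $(k+1-t)$-good rung continuing the previous one.
Thus $D_{k+1}(A,B)$ holds.

Suppose now that $A\not\succeq_kB$.
We claim that the first player can ensure that after round $t$ no ladder on the current frame has a $(k+1-t)$-good last rung.
For $t=1$ this is (ii).
Assume it achieved for some $t\le k$.
The current frame carries only finitely many ladders.
By (iii), for each of them there is an index $m\ge n_t$ such that its last rung has no $(k-t)$-good continuation with target of index $m$.
By (i), the same is then true of all larger indices.
So one index $m_{t+1}\ge n_t$ serves all these ladders, and the claim follows.
For $t=k+1$ it says that the frame carries no ladder at all.
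\end{proof}

\subsection{Examples: dimension zero}
Let $A^{(n)}$ denote the $n$th derived set of $A$.

\begin{corollary}\label{countable}
Nonempty countable compacta $A$ and $B$ are $S$-equivalent if and only if $|A^{(n)}|=|B^{(n)}|$ for all finite $n\ge0$.
In particular, the spaces $\omega^\alpha+1$, where $\omega\le\alpha<\omega_1$, are mutually $S$-equivalent, and no two of them are $S^*$-equivalent.
\end{corollary}

\begin{proof}
Countable compacta are atomic, so the first assertion follows from Theorem \ref{zero}(b) and repeated use of Lemma \ref{derived}.
For infinite $\alpha$ all finite derived sets of $\omega^\alpha+1$ are infinite.
But $\alpha$ is the index of its last nonempty derived set, so Theorem \ref{zero}(a) applies.
\end{proof}

Given a nonempty zero-dimensional compactum $C$, fix finite $\frac1i$-dense subsets $F_i\subset C$.
For a sequence of nonempty countable compacta $K_i\subset\big(\frac1{i+1},\frac1i\big]$ consider the zero-dimensional compactum
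\[C\times\{0\}\ \cup\ \bigcup_{i\ge1}F_i\times K_i\ \subset\ C\times[0,1].\]
We denote it by $\widehat C$ if each $K_i$ is a point, and by $C^\sharp$ if each $K_i\cong\omega^i+1$.

\begin{example}\label{many}
All finite derived sets of $C^\sharp$ are atomic and infinite, and their intersection is $C\times\{0\}$.
So all the spaces $C^\sharp$ are $S$-equivalent, by Lemma \ref{derived} and Theorem \ref{zero}(b).
By Theorem \ref{zero}(a), the coarse shape of $C^\sharp$ determines $C$ up to homeomorphism.
There are continuum many pairwise non-homeomorphic $C$ \cite{Re}, so this $S$-class contains continuum many coarse shapes.
\end{example}

\begin{example}\label{steps}
Say that a pair $(A,B)$ has {\it depth} $k$ if $k$ is the largest integer such that $A\succeq_kB$ and $B\succeq_kA$.
A point and a two-point space form a pair of depth $0$.
The Cantor set and $\omega+1$ form a pair of depth $1$: both are infinite, but the Cantor set has no clopen subset $A_1$ with $\{pt\}\succeq_1A_1$.

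The space $\widehat C$ is atomic and infinite, and its derived set is a copy of $C$.
So by Lemma \ref{derived}, if $(A,B)$ has depth $k$, then $(\widehat A,\widehat B)$ has depth $k+2$.
Hence every depth occurs.
By Theorem \ref{zero}(b), a pair of depth $2n$ is $S_n$- but not $S_n^+$-equivalent, and a pair of depth $2n+1$ is $S_n^+$- but not $S_{n+1}$-equivalent.
\end{example}

\subsection{Examples: Peano continua}

\begin{theorem}\label{peano}
To every nonempty zero-dimensional compactum $A$ one can assign a two-dimensional Peano continuum $Z_A$ so that, for each $k\le\infty$, $D_k(Z_A,Z_B)$ holds if and only if $D_k(A,B)$ does.
\end{theorem}

\begin{proof}
Write $A=\lim A_i$, where the $A_i$ are finite, the bonding maps are onto and $A_1$ is a point.
Let $P$ be a triangulated $\R P^2$ with a vertex $x_0$.
Choose trees $\{x_0\}=T_1\subset T_2\subset\dots$ so that for $i\ge2$, $T_i$ is a maximal tree in the $1$-skeleton of the $i$th barycentric subdivision of $P$.
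Let $Z_{A,i}$ be obtained from $A_i\times P$ by identifying $(a,x)$ with $(a',x)$ whenever, for some $j\le i$, the point $x$ lies in $T_j$ and $a$, $a'$ have the same image in $A_j$.
These are connected two-dimensional polyhedra, and they form an inverse sequence.
Its limit $Z_A$ is a continuum of dimension at most $2$ which contains copies of $P$.

The natural map $A\times P\to Z_A$ is onto.
Let $i\ge2$, let $C$ be a point-inverse of $A\to A_i$, and let $\sigma$ be a simplex of the $i$th subdivision.
A vertex $x$ of $\sigma$ lies in $T_i$, so $C\times\{x\}$ goes to a single point of $Z_A$.
Therefore the image of $C\times\sigma$ is connected.
As $i$ grows, these images give finite covers of $Z_A$ by arbitrarily small continua.
Thus $Z_A$ is locally connected.

For a finite set $S$ let $W(S)=(S\times P)/(S\times\{x_0\})$.
The quotient maps $W(A_i)\to Z_{A,i}$ commute with the bonding maps, and we claim that they are homotopy equivalences.
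The image of $A_i\times T_i$ in $W(A_i)$ is a tree.
In $Z_{A,i}$, the image of $A_i\times T_j$ is obtained from that of $A_i\times T_{j-1}$ by attaching $A_j\times T_j$ along $A_j\times T_{j-1}$; so by induction it is contractible for all $j\le i$.
After the two images of $A_i\times T_i$ are collapsed, our map becomes a homeomorphism.
This proves the claim.

It remains to show that a given frame carries a ladder for the sequences $W(A_i)$, $W(B_i)$ if and only if it carries one for $A_i$, $B_i$.
The ``if'' part holds since $W$ is a functor.

Both $H^1\big(W(S);\F_2\big)$ and $H^2\big(W(S);\F_2\big)$ are naturally identified with $\F_2^S$, and the cup product becomes pointwise multiplication.
In particular, squaring becomes the identity.
Hence a map $h\colon W(S)\to W(S')$ induces the same homomorphism $\F_2^{S'}\to\F_2^S$ in degrees $1$ and $2$, and this homomorphism is multiplicative, though possibly not unital.
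So it comes from a unique partially defined map $\bar h$ from $S$ to $S'$.
The assignment $h\mapsto\bar h$ is functorial and homotopy invariant, and $\overline{W(g)}=g$.

A ladder $(h_t)$ therefore gives partial maps with $\bar h_t\,p\,\bar h_{t+1}=p$.
The right hand side is everywhere defined, hence so are $\bar h_2,\bar h_3,\dots$.
Extending $\bar h_1$ arbitrarily, we get a ladder for $A_i$, $B_i$.
\end{proof}

\subsection{Examples: curves}

\begin{theorem}\label{curves}
To every infinite countable ordinal $L$ one can assign a curve $X_L$ so that

(a) if $L$ and $M$ are multiples of $\omega^\omega$, then $X_L$ and $X_M$ are $S$-equivalent;

(b) if $X_L$ and $X_M$ are $S^*$-equivalent, then $L=M$.
\end{theorem}

We begin with some group words.
Let $G$ be the group of the maps $s\mapsto\lambda s+b$ of $\F_7$ with slope $\lambda\in\{1,2,4\}$, and define $\varepsilon\colon G\to\Z/3$ by $\lambda=2^{\varepsilon}$.
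A translation $g$ satisfies $g^7=1$ and $g^{15}=g$.
Any other $g\in G$ has a unique fixed point and satisfies $g^7=g$ and $g^{15}=1$.

For $f=a_0+a_1t+a_2t^2\in\Z[t]$ put
\[z^{f(x)}=z^{a_0}\cdot xz^{a_1}x^{-1}\cdot x^2z^{a_2}x^{-2}.\]
If $z\in G$ is the translation by $b$ and $x\in G$ has slope $\lambda$, then $z^{f(x)}$ is the translation by $f(\lambda)b$.
Let
\[f_0(t)=5t^2-2t-2,\qquad f_1(t)=f_0(4t),\qquad f_2(t)=f_0(2t),\qquad q(t)=2t-3.\]
Then $f_0(1)=1$ in $\Z$.
Modulo $7$ we have $f_j(2^l)\equiv\delta_{jl}$ for $j,l\in\{0,1,2\}$, and $(\lambda-1)q(\lambda)\equiv1$ for $\lambda=2,4$.
Next let
\[a(x,z)=\tau z\tau^{-1},\qquad\text{where }\ \tau=\big((xzx^{-1}z^{-1})^{q(x)}\big)^{q(z)}.\]
In every group $a(1,z)=z$ and $a(x,1)=1$.

Suppose that $x,z\in G$ have slopes $\lambda,\mu\ne1$ and fixed points $\xi,\zeta$.
Then $xzx^{-1}z^{-1}$ is the translation by $(\lambda-1)(\mu-1)(\xi-\zeta)$, so $\tau$ is the translation by $\xi-\zeta$.
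Thus $a(x,z)$ has the slope of $z$ and the fixed point of $x$.

For a finite linearly ordered set $S$ let $F(S)$ be the free group on the letters $x_v$ and $y_{vw}$, where $v,w\in S$ and $v<w$.
An order embedding $\iota\colon S\to S'$ gives a homomorphism $\iota^*\colon F(S')\to F(S)$, which sends $x_{\iota v}$ to $x_v$ and $y_{\iota v,\iota w}$ to $y_{vw}$ and kills the other letters.
This makes $F$ a contravariant functor.
Define an endomorphism $\varphi$ of $F(S)$ as follows.
\begin{itemize}
\item If $u_1<\dots<u_r$ are all the elements of $S$ less than $w$, then
\[\varphi(x_w)=a\big(x_{u_1}^7,a\big(x_{u_2}^7,\dots a(x_{u_r}^7,x_w^7)\dots\big)\big),\]
which is understood to be $x_w^7$ if $r=0$.
\item To get $\varphi(y_{vw})$, start from $y_{vw}^{15}$ and apply the operations $z\mapsto z^{f_{j(u)}(x_u)}$ for all $u\in S$ in increasing order.
Here $j(v)=1$, $j(w)=2$, and $j(u)=0$ for all other $u$.
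\end{itemize}
We write $e_v$ for the $\Z/3$-valued indicator function of $\{v\}$.

\begin{lemma}\label{words}
(a) $\iota^*\varphi=\varphi\iota^*$ for every order embedding $\iota$.

(b) Let $\alpha\colon F(S)\to G$ be a homomorphism, and let $\chi(u)=\varepsilon\alpha(x_u)$.
Then the elements $\alpha\varphi(x_u)$ commute with each other, and $\varepsilon\alpha\varphi(x_u)=\chi(u)$.
Moreover, $\alpha\varphi(y_{vw})$ equals $\alpha(y_{vw})^{15}$ if $\chi=e_v-e_w$, and equals $1$ otherwise.
\end{lemma}

\begin{proof}[Proof. (a)]
If $\iota^*$ kills a letter, then it kills the image of this letter under $\varphi$, because $a(x,1)=1$ and $1^{f(x)}=1$.
In the images of the other letters, the steps involving a killed $x_u$ disappear, because $a(1,z)=z$ and $f_0(1)=1$.
\end{proof}

\begin{proof}[(b)]
If $\chi(w)=0$, then $\alpha\varphi(x_w)=1$.
Otherwise $\alpha\varphi(x_w)$ has the slope of $\alpha(x_w)$ and the fixed point of $\alpha(x_u)$, where $u$ is least with $\chi(u)\ne0$.
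Elements of $G$ with a common fixed point commute.
Finally, $\alpha(y_{vw})^{15}$ is a translation, and the operations multiply it by $\prod_uf_{j(u)}\big(2^{\chi(u)}\big)$.
Modulo $7$ this product is $1$ if $\chi=e_v+2e_w$ and $0$ otherwise.
\end{proof}

Now exhaust $L$ by nonempty finite sets $S_1\subset S_2\subset\dots$.
Let $X_i$ be the wedge of circles with fundamental group $F(S_i)$.
Let $X_{i+1}\to X_i$ be a based map inducing $\varphi\iota^*$, where $\iota$ is the inclusion, and put $X_L=\lim X_i$.

Composition with $\varphi$ keeps the values of a homomorphism $F(S)\to\Z/3$ on the $x_v$ and makes its values on the $y_{vw}$ zero.
Hence $H^1(X_L;\Z/3)$ is the vector space $V_L$ with basis $\{e_v\mid v\in L\}$.
In particular, the continuum $X_L$ is not a point, so it is a curve.

\begin{proof}[Proof of Theorem \ref{curves}. (a)]
Let $T_1\subset T_2\subset\dots$ be the exhaustion of $M$, and fix $k$.
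The ordinals $L$ and $M$ are $k$-congruent.
By Lemma \ref{ordinals}, the second player can maintain an increasing sequence of order isomorphisms between finite subsets of $L$ and $M$ with the following properties.
After round $t\le k$ the corresponding complementary intervals are $(k-t)$-congruent, and the isomorphism covers $T_{m_t}$ if $t$ is odd and $S_{m_t}$ if $t$ is even.

He takes $n_t\ge\max(m_1,\dots,m_t)$ so large that this isomorphism or its inverse restricts to an embedding $\iota_t\colon T_{m_t}\to S_{n_t}$ for odd $t$, and $\iota_t\colon S_{m_t}\to T_{n_t}$ for even $t$.
Each composition $\iota_{t+1}\iota_t$ is then an inclusion.
Let $h_t$ be a based map inducing $\varphi^{n_t-m_t}\iota_t^*$.
By Lemma \ref{words}(a), the maps $h_t\,p\,h_{t+1}$ and $p$ both induce $\varphi^{n_{t+1}-m_t}(\iota_{t+1}\iota_t)^*$.
Since graphs are aspherical, these maps are homotopic.
Thus $D_k(X_L,X_M)$ holds.
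\end{proof}

\begin{proof}[(b)]
For a finite connected graph $K$ let $\Phi(K)$ be the following finite structure: the group $\Hom(\pi_1K,\Z/3)$; the set of conjugacy classes of homomorphisms $\pi_1K\to G$; the map from this set to this group given by $\varepsilon$; and the distinguished subset formed by the classes with abelian image.
By Lemma \ref{konig}, it suffices to recover $L$ from $\colim\Phi(X_i)$.

The group in this direct limit is $V_L$.
Let $U\subset V_L$ be the image of the set of non-distinguished elements.
These are represented by homomorphisms whose image stays non-abelian after composition with all bonding maps.
We claim that
\[U=\{e_v-e_w\mid v<w\}.\]
The inclusion $\subset$ is immediate from Lemma \ref{words}(b).
Conversely, given $v<w$ in $S_i$, let $\chi=e_v-e_w$.
Define $\alpha\colon F(S_i)\to G$ by sending each $x_u$ to $s\mapsto2^{\chi(u)}s$, the letter $y_{vw}$ to $s\mapsto s+1$, and the other letters to $1$.
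Then $\alpha$ is onto and $\alpha\varphi=\alpha$, while $\alpha\iota^*$ is given by the same formulas on $F(S_{i+1})$.
So $\chi\in U$.

For $\chi,\chi'\in U$ write $\chi\prec\chi'$ if $\chi'-\chi\in U$.
Let $\chi=e_v-e_w$ and $\chi'=e_{v'}-e_{w'}$.
If $v\ne v'$ and $w\ne w'$, then $\chi'-\chi$ has three or four nonzero coordinates.
It follows that $\chi\prec\chi'$ precisely when either $v=v'$ and $w<w'$, or $w=w'$ and $v'<v$.

Hence in a subset of $U$ which is linearly ordered by $\prec$, all elements have the same $v$ or all have the same $w$.
In the first case this subset is isomorphic to a subset of $L$.
In the second case it is anti-isomorphic to one, and so is finite if it is well-ordered.
Since $L$ is infinite, $\{e_0-e_w\mid 0<w<L\}$ has order type $L$.
Thus $L$ is the largest order type of a subset of $U$ well-ordered by $\prec$.
\end{proof}

\begin{remark}\label{sharp}
The first \v Cech Betti number $b_1\in\{0,1,\dots,\infty\}$ is an invariant of $S$-equivalence.
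Indeed, suppose that $D_2(X,Y)$ holds and that the image of $H^1(Y_{m_1};\mathbb Q)$ in $H^1(Y;\mathbb Q)$ has dimension $r$.
Then for some $n_1$ the map $H^1(X_{n_1};\mathbb Q)\to H^1(X_{m_2};\mathbb Q)$ has rank at least $r$ for every $m_2\ge n_1$, and so $b_1(X)\ge r$.
The shape of a plane continuum or of a Peano curve is determined by $b_1$ (see \cite{MS}).
So the curves in Theorem \ref{thA} cannot be made planar, nor the Peano continua one-dimensional.
\end{remark}

\section{Coarse shape versus shape}\label{shape}

In this section $\ell$ and $\ell'$ run over the primes.
Let $E$ be a Hawaiian earring whose circles are indexed by the pairs $(\ell,a)$ with $a\in\Z/\ell$.
An element $c=(c_\ell)$ of $\prod_\ell\Z/\ell$ acts on $E$ by the homeomorphism $\rho_c$ which carries the circle $(\ell,a)$ onto the circle $(\ell,a+c_\ell)$, preserving the parametrizations.
Let $\Gamma$ be the wedge of two circles $x$ and $y$.
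Let $Y_c\to\Gamma$ be the bundle with fibre $E$ and with monodromy $\rho_1$ along $x$ and $\rho_c$ along $y$.

Clearly $Y_c$ is a two-dimensional Peano continuum.
It is the inverse limit of the polyhedra $Y_{c,i}$ obtained by collapsing, in every fibre, all circles except those belonging to the first $i$ primes.
Theorem \ref{thC} is a consequence of the following.

\begin{theorem}
(a) All the continua $Y_c$ are $S^*$-equivalent.

(b) For each $c$ there are only countably many $d$ such that $Y_d$ has the shape of $Y_c$.
\end{theorem}

\begin{proof}[Proof. (a)]
Given $c$, $d$ and $i$, the Chinese remainder theorem provides an integer $r$ with $c_\ell=d_\ell+r$ for the first $i$ primes.
The pullback of $Y_{d,i}$ along the homotopy equivalence $\Gamma\to\Gamma$ given by $x\mapsto x$, $y\mapsto yx^r$ is $Y_{c,i}$.
We obtain homotopy equivalences $Y_{c,j}\to Y_{d,j}$ for all $j\le i$, which commute with the bonding maps.
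They and their homotopy inverses, composed with bonding maps, form a ladder on any finite frame with $m_t\le n_t\le i$ for all $t$.
As $i$ is arbitrary, the second player wins the infinite game by choosing $n_t=\max(m_1,\dots,m_t)$.
\end{proof}

\begin{proof}[(b)]
Let $u,v\in H^1(\Gamma;\Z)$ be dual to $x,y$.
Let $\pi_\ell\colon\Gamma_\ell\to\Gamma$ be the connected $\ell$-fold cyclic covering classified by $u+c_\ell v$.
Then $Y_{c,i}$ is obtained from $\Gamma$ by attaching $\Gamma_\ell\times S^1$ along $\pi_\ell\colon\Gamma_\ell\times\{pt\}\to\Gamma$, for each of the first $i$ primes.
Hence the integral \v Cech cohomology of $Y_c$ is given by
\[H^1=\Z u\oplus\Z v\oplus\bigoplus_\ell\Z\theta_\ell,\qquad H^2=\bigoplus_\ell H^1(\Gamma_\ell;\Z),\]
and $ww'=0$, $w\theta_\ell=\pm\pi_\ell^*w$ for all $w,w'\in\Z u\oplus\Z v$.

The kernel of $\pi_{\ell'}^*\colon H^1(\Gamma;\Z/\ell)\to H^1(\Gamma_{\ell'};\Z/\ell)$ consists of the homomorphisms $\pi_1\Gamma\to\Z/\ell$ that factor through the deck group $\Z/\ell'$.
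So it is zero for $\ell'\ne\ell$ and is spanned by $u+c_\ell v$ for $\ell'=\ell$.
We claim that an integer $b$ is congruent to $c_\ell$ modulo $\ell$ if and only if there is a $\theta\in H^1$ such that
\[(u+bv)\theta\in\ell H^2\quad\text{and}\quad v\theta\notin\ell H^2.\]
If $b\equiv c_\ell$, take $\theta=\theta_\ell$.
Conversely, the second condition shows that some $\theta_{\ell'}$ enters $\theta$ with a coefficient prime to $\ell$.
The first condition then gives $\pi_{\ell'}^*(u+bv)\equiv0$ modulo $\ell$.
Hence $\ell'=\ell$ and $b\equiv c_\ell$.

Thus $c$ is determined by the graded ring $H^*(Y_c;\Z)$ together with the pair $(u,v)$.
This ring is a shape invariant, and it contains only countably many pairs of elements.
\end{proof}

\end{document}
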